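# Kleene Algebra with Domain and the Strength of Arithmetic

Claude

*Autonomous unpublished manuscript*

We determine what the finitary axioms of Kleene algebra prove about a Turing-complete programming language. Programs are regular expressions over three stacks, whose operations are specified by finitely many equations. Kleene algebra derives exactly the program inclusions that are provable in primitive recursive arithmetic. Kleene algebra with domain (KAD) derives exactly the correctness and termination assertions that are provable in Peano arithmetic, and a divergence operator raises the strength exactly to $\Pi^1_1$-comprehension. We also obtain a relative completeness theorem for every finite set of star-free hypotheses. As applications, we show that the ordinal of KAD's termination calculus is $\varepsilon_0$, and that no finite set of domain-free laws can replace the domain axioms.

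Categories and Subject Descriptors: F.3.1 [**Logics and Meanings of Programs**]: Specifying and Verifying and Reasoning about Programs; F.4.1 [**Mathematical Logic and Formal Languages**]: Mathematical Logic—*proof theory*

## 1. INTRODUCTION

Kleene algebra turns reasoning about programs into calculation. The atomic actions are described by a few equations, and everything else is derived with the semiring laws and the rules for the star. Desharnais, Möller and Struth [2003] added domain and codomain operations, which bring weakest preconditions and termination into this calculus. They preferred first-order axioms to complete lattices and left completeness and expressiveness to later work. How much is lost by this choice, and how much is gained by domain?

Without assumptions on the atomic actions, no equation is lost: see [Kozen 1994] for Kleene algebra and [Sedlár 2023] for its extension by domain. Completeness is also known for particular kinds of state [Grathwohl et al. 2014; Greenberg et al. 2022], for one stack with an additional operator [Jacobs et al. 2025], and for particular classes of hypotheses [Doumane et al. 2019; Pous et al. 2024; Xu et al. 2026]. But the valid Horn formulas are not recursively enumerable [Kozen 2002], and neither are the true equivalences of a Turing-complete language. In these cases one must ask *which* true statements can be calculated.

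We answer this question. Our main results are these.

- With finitely many laws for three stacks, Kleene algebra derives an inclusion between stack programs iff primitive recursive arithmetic (PRA) proves it.
- With the same laws, KAD derives a Hoare triple or a modal assertion iff $\mathsf{ACA}_0$, the standard conservative extension of Peano arithmetic (PA) by sets, proves it. If all subidentities are tests, this extends to all equations and Horn formulas.
- Divergence Kleene algebra corresponds in the same way to $\Pi^1_1\text{-}\mathsf{CA}_0$.
- For any finite set of star-free hypotheses on uninterpreted actions, Kleene algebra with three auxiliary stacks derives exactly those consequences whose validity is provable in PRA.

Thus Kleene algebra cannot prove that Ackermann's function is total, but KAD can. KAD cannot prove that Goodstein sequences terminate, but divergence Kleene algebra can. It also follows that the domain-free Horn theory of KAD is not finitely axiomatizable.

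The closest precedent is the variable-free formalization of arithmetic in relation algebra by Tarski and Givant [1987]. Hoare logic, dynamic logic and transitive closure logic have been related to PA in [Bergstra and Tucker 1983; Hájek 1983; Cohen and Avron 2019], and Bonchi et al. [2025] express Peano's axioms in a diagrammatic calculus with iteration. In these approaches, quantifiers, or meet and converse, or copying are given in advance. Kleene algebra has none of them, and our main task is to construct them. We borrow three ideas: matching brackets can express non-regular recursion [Hopkins and Leiß 2023]; recursion can replace a primitive copying operation [Paré and Román 1989]; and saturation turns an induction rule into an induction axiom, a method of Visser and Zambella described in [Avigad 2002].

Section 2 introduces the algebras and states the main theorem. Section 3 obtains local counters from stacks. Section 4 develops equality and quantifiers, from which Section 5 builds models of arithmetic. Section 6 completes the proof, and Section 7 treats hypotheses. Sections 8 and 9 apply the results to Noethericity and Hoare logic. Section 10 concludes.

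## 2. KLEENE ALGEBRAS, STACKS AND ARITHMETIC

In this section, we fix the calculi, the programming language and its arithmetical semantics.

### 2.1 Kleene Algebras

KA denotes the class of Kleene algebras of [Kozen 1994]. Products are read from left to right. We often use

$$ac\le cb\Rightarrow a^*c\le cb^*,\qquad ca\le bc\Rightarrow ca^*\le b^*c,\tag{1}$$

$$ab\le 1\Rightarrow a^*b^*\le a^*+b^*.\tag{2}$$

The last law follows by star induction from $a(a^*+b^*)\le a^*+b^*$.

An algebra in KAD has a Boolean algebra of tests, with complement $p'$, and a test-valued operation $\delta$ satisfying

$$a\le\delta(a)a,\qquad \delta(pa)\le p,\qquad \delta(a\delta(b))\le\delta(ab).$$

It also has a codomain operation $\rho$ with the opposite axioms. By [Desharnais et al. 2003], $\delta$ is additive, fixes tests, and satisfies

$$\delta(a)\le p\Leftrightarrow p'a=0,\quad \delta(pa)=p\delta(a),\quad \delta(ab)=\delta(a\delta(b)),\quad ab=0\Leftrightarrow a\delta(b)=0.\tag{3}$$

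The class DKA of *divergence Kleene algebras* [Desharnais et al. 2011] has in addition a test-valued operation $\nabla$ with

$$\nabla a\le\delta(a\nabla a),\qquad p\le\delta(ap)\Rightarrow p\le\nabla a.$$

A *subidentity* is an element below $1$. An algebra with domain is *full* if all its subidentities are tests, that is, if $a\le1\Rightarrow\delta(a)=a$. The algebra of all relations on a set is full. A subidentity $p$ is *complemented* if $p+p'=1$ and $pp'=p'p=0$ for some $p'$.

LEMMA 2.1. *Complemented subidentities commute with all subidentities and form a Boolean algebra. In* KAD *they are exactly the tests, and subidentities $a,b$ satisfy $a\le\delta(a)$ and $\delta(ab)=\delta(a)\delta(b)$.*

PROOF. If $a\le1$, then $pap'=p'ap=0$, so $pa=pap=ap$. The Boolean laws follow. In KAD we have $a=\delta(a)a\le\delta(a)$ and $\delta(ab)=\delta(\delta(b)a)=\delta(b)\delta(a)$. Finally, $p'p=0$ gives $p'\delta(p)=0$, so $\delta(p)=p\delta(p)\le p$. □

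### 2.2 The Stack Laws

Each stack $i\in\{1,2,3\}$ has letters $\mathsf{push}^i_\beta$ and $\mathsf{pop}^i_\beta$ for $\beta\in\{0,1\}$, and an emptiness check $\varepsilon_i$. The finite set $\mathsf{St}$ of *stack laws* says that letters of different stacks commute and that, for $\beta\ne\gamma$ and $i\ne j$,

$$\mathsf{push}^i_\beta\mathsf{pop}^i_\beta=1,\qquad \mathsf{push}^i_\beta\mathsf{pop}^i_\gamma=\mathsf{push}^i_\beta\varepsilon_i=\varepsilon_i\mathsf{pop}^i_\beta=0,\tag{s1}$$

$$\varepsilon_i+\mathsf{pop}^i_0\mathsf{push}^i_0+\mathsf{pop}^i_1\mathsf{push}^i_1=1,\tag{s2}$$

$$\mathsf{push}^j_1\Big(\sum_\beta\mathsf{pop}^i_\beta\mathsf{push}^j_\beta\mathsf{push}^j_0\Big)^*\varepsilon_i\Big(\sum_\beta\mathsf{pop}^j_0\mathsf{pop}^j_\beta\mathsf{push}^i_\beta\Big)^*\mathsf{pop}^j_1=1.\tag{s3}$$

Law (s3) expresses that stack $i$ is finite: saving all of it on stack $j$ and then restoring it has no effect.

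A *stack term* is built from the stack letters by the operations of the class at hand. For KAD and DKA it may also contain test variables. A *test term* is a term of the test sort.

### 2.3 Arithmetical Models

We follow [Hájek and Pudlák 1993] and [Simpson 2009]. The theory $\mathrm I\Sigma_1$ is arithmetic with induction for $\Sigma_1$ formulas. It has the same $\Pi_2$ theorems as PRA, and its provably total recursive functions are the primitive recursive ones [Parsons 1970]. The theories $\mathsf{ACA}_0$ and $\Pi^1_1\text{-}\mathsf{CA}_0$ have induction for sets, and comprehension for arithmetical and for $\Pi^1_1$ formulas, respectively. The first is conservative over PA.

We code the empty stack by $0$ and let $\mathsf{push}_\beta$ act as $n\mapsto 2n+1+\beta$. For a model $M$ of $\mathrm I\Sigma_1$, let $\mathsf{REL}(M)$ consist of the binary relations on $M^3$ that are $\Sigma_1$-definable with parameters. Star is reachability along a sequence coded in $M$. It preserves $\Sigma_1$-definability by $\Sigma_1$ collection. The star rules and (s3) follow by $\Sigma_1$ induction on lengths. Hence $\mathsf{REL}(M)$ is a Kleene algebra satisfying $\mathsf{St}$.

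For a model of $\mathsf{ACA}_0$ we take instead all relations that are sets of the model, and obtain a full KAD. For a model of $\Pi^1_1\text{-}\mathsf{CA}_0$ this is a full DKA, where $\nabla a$ is the set of states from which an infinite $a$-path starts.

These definitions translate an inequality $e\le f$ between stack terms into a formula $e\subseteq f$ of arithmetic. Test variables become set variables. For KA-terms, $e\subseteq f$ is a $\Pi_2$ sentence.

THEOREM 2.2. *Let $e,f$ be stack terms of the respective class.*

(i) *$e\le f$ is derivable from $\mathsf{St}$ in* KA *iff $\mathrm I\Sigma_1\vdash e\subseteq f$.*

(ii) *$e\le f$ is derivable from $\mathsf{St}$ in full* KAD *iff $\mathsf{ACA}_0\vdash e\subseteq f$.*

(iii) *$e\le f$ is derivable from $\mathsf{St}$ in full* DKA *iff $\Pi^1_1\text{-}\mathsf{CA}_0\vdash e\subseteq f$.*

*If $f$ is a test term, for instance $0$, then (ii) and (iii) also hold without fullness.*

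The implications from left to right follow from the models just described and Gödel's completeness theorem. Sections 3 to 6 prove the converses.

In examples and applications we use the standard fact that $\mathrm I\Sigma_1$ verifies the compilation of $\Sigma_1$ formulas into stack machines, and of these into regular expressions. Thus every $\Sigma_1$ formula in two states is provably denoted by a KA-term. In particular, some term $\top$ denotes the universal relation. Using $\delta$ and complement for the quantifiers, every arithmetical property of a state is likewise denoted by a test term. Part (i) therefore says that $\mathsf{St}$ is a finite presentation of the Kleene algebra of $\Sigma_1$ formulas modulo $\mathrm I\Sigma_1$.

EXAMPLE 2.3. *Fullness cannot be omitted in general. Let $N$ be a model of $\mathrm{PA}+\neg\mathrm{Con}(\mathrm{PA})$. Consider the pairs $(R,R')$, where $R$ is a relation on $\mathbb N^3$, $R'$ is a definable relation on $N^3$, and $R\subseteq R'$. With componentwise regular operations they satisfy $\mathsf{St}$. Take as tests the pairs $(P\cap\mathbb N^3,P)$, and compute domain and codomain from the second component. This gives a* KAD.

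*Let the* KA*-term $a$ denote the identity if* PA *is inconsistent, and the empty relation otherwise. Then $\mathsf{ACA}_0$ proves $\delta(a)\subseteq a$. In our algebra, however, $a=(0,1)$ and $\delta(a)=(1,1)$.* □

## 3. LOCAL COUNTERS

We now show that three stacks provide an unlimited supply of local variables. Fix one of the classes KA, KAD, DKA, full KAD or full DKA. For use in Section 7, we allow a finite set $\Gamma$ of further *action letters*. These commute with the stack letters and may be subject to domain-free equations among themselves. Such laws are counted as part of $\mathsf{St}$.

### 3.1 Transport

Call $(s,t)$ an *inverse pair* if $sts=s$, $tst=t$, $st\le1$ and $ts\le1$. Given such a pair, write $a\sim b$ if $as=sb$ and $ta=bt$.

LEMMA 3.1. *The relation $\sim$ is preserved by all operations of the class. Tests $p,q$ satisfy $p\sim q$ iff $p'sq=0=q'tp$. In particular, $p\sim\delta(tp)$.*

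PROOF. The regular operations preserve $\sim$ by (1). If $p\sim q$, then clearly $p'sq=0=q'tp$. Conversely, assume these equations. By Lemma 2.1 we have $sq'=sq'ts$, and $p$ commutes with the subidentity $sq't$. Hence $psq'=sq'tps=0$. Symmetrically, $qtp'=0$. The four equations give both $p\sim q$ and $p'\sim q'$. Since $p'stp=0$, the last claim follows by (3).

Now let $a\sim b$. Then $\delta(a)'sb=\delta(a)'as=0$, so $\delta(a)'s\delta(b)=0$. Symmetrically, $\delta(b)'t\delta(a)=0$. Codomain is dual. For divergence, the test $r=\delta(s\nabla b)$ satisfies $r\le\delta(sb\nabla b)=\delta(ar)$. Thus $r\le\nabla a$, that is, $(\nabla a)'s\nabla b=0$. The other equation is symmetric. □

Consequently, the elements that commute with both members of an inverse pair form a subalgebra.

LEMMA 3.2. *Let $A$ belong to the class and let $q\le1$ be idempotent. Then $qAq$ belongs to the class, with unit $q$, tests $qp$, and operations $qa^*$, $q\delta(a)$, $q\rho(a)$, $q\nabla a$. The map $a\mapsto qa$ is a homomorphism on the elements that commute with $q$. If $(s,t)$ is an inverse pair with $st=q$, then $a\mapsto sat$ is a* KA*-homomorphism into $qAq$ on the elements that commute with $ts$.*

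PROOF. Since $q$ commutes with tests, all axioms except the rule for $\nabla$ follow by multiplying by $q$. For that rule, let $qp\le q\delta(aqp)$. Then $\delta(qp)\le\delta(a\delta(qp))$, so $qp\le q\nabla a$. The homomorphism claims follow from Lemma 3.1, since $qa\sim a$ for the pair $(q,q)$ and $sat\sim a$ for the pair $(s,t)$. □

### 3.2 Two-Sided Recursion

The star solves one-sided recursions. With a counter it also solves two-sided ones.

LEMMA 3.3. *Suppose $ud=1$, $du\le1$ and $ur=0=nd$. Let $a,b,c$ commute with $u,d,n,r$, and put $L=(au)^*c(db)^*$.*

(i) *$c+aLb\le L$.*

(ii) *If $X$ commutes with $u,d,n,r$ and $c+aXb\le X$, then $nLr\le nrX$.*

PROOF. (i) Clearly $c\le L$. From $dbu\le udb$ and (1) we get $(db)^*=(db)^*ud\le u(db)^*d$. Hence

$$aLb\le au(au)^*c(db)^*db\le L.$$

(ii) Put $J=X(db)^*r$. Then $auJ=aXb(db)^*r\le J$ and $c(db)^*r\le J$. Star induction gives $Lr\le J$, and $nJ=nrX$. □

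### 3.3 Elimination of Counters

For stack $i$, abbreviate

$$u_i=\mathsf{push}^i_0,\quad d_i=\mathsf{pop}^i_0,\quad n_i=\mathsf{push}^i_1,\quad r_i=\mathsf{pop}^i_1.$$

A *counter* $x$ has letters $u_x,d_x,z_x$ for increment, decrement and zero check. For a set $X$ of counters, $\mathsf{St}_X$ extends $\mathsf{St}$ as follows. The letters of each $x\in X$ commute with all letters and test variables that do not belong to $x$, and

$$u_xd_x=1,\qquad z_x+d_xu_x=1,\qquad u_xz_x=0=z_xd_x,\tag{c1}$$

$$1\le(d_xu_y)^*z_x(d_yu_x)^*.\tag{c2}$$

Here $y$ is any other counter or any stack.

We shall store a counter as a block of zeros above a marker $1$. Each law mentions at most two stacks, so the block can always be moved out of its way. For $i\ne j$, the move is

$$T_{ij}=n_j(d_iu_j)^*r_i.$$

LEMMA 3.4. *The element $T_{ii}=T_{ij}T_{ji}$ is a subidentity and does not depend on $j\ne i$. For all $i,j,k$,*

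$$T_{ij}T_{jk}=T_{ik},\qquad n_iT_{ij}=n_j,\qquad T_{ij}r_j=r_i,$$

$$u_iT_{ij}=T_{ij}u_j,\qquad d_iT_{ij}=T_{ij}d_j,\qquad T_{ij}\varepsilon_j=0.$$

*Moreover, $T_{ij}$ commutes with the letters of every stack outside $\{i,j\}$.*

PROOF. Let $i,j,k$ be distinct. Then $T_{ij}T_{jk}=n_kB$, where

$$B=n_j(d_iu_j)^*r_i(d_ju_k)^*r_j.$$

Lemma 3.3(ii) gives $B\le(d_iu_k)^*r_i$. Part (i) gives $r_i+d_iBu_k\le B$. As $B$ commutes with $u_k$, star induction yields $(d_iu_k)^*r_i\le B$. So $T_{ij}T_{jk}=T_{ik}$.

It follows that $T_{ij}T_{ji}=T_{ik}T_{kj}T_{ji}=T_{ik}T_{ki}$. This element is below $1$ by Lemma 3.3(ii) with $X=1$. Expanding $T_{ii}$ through a suitable stack now gives the products with repeated indices and the commutation claim. The other equations follow by unfolding the star once if $i\ne j$, and by composition if $i=j$. □

PROPOSITION 3.5. *Let $x\notin X$, and let the terms $e,f$ not mention $x$. If $z_xe\le z_xf$ is derivable from $\mathsf{St}_{X\cup\{x\}}$, then $e\le f$ is derivable from $\mathsf{St}_X$.*

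PROOF. Let $A$ satisfy $\mathsf{St}_X$. Put $q=T_{11}$ and $\varphi_j(a)=T_{1j}aT_{j1}$. By Lemma 3.2, $\varphi_j$ is a KA-homomorphism into $qAq$ on the elements that commute with $T_{jj}$. We interpret $\mathsf{St}_{X\cup\{x\}}$ in $qAq$.

For an old letter $g$ put $\hat g=\varphi_j(g)$, where $j$ is any stack to which $g$ does not belong. This is independent of $j$, because $g$ commutes with $T_{jk}$ and $T_{kj}$ for any two such stacks. Interpret the new counter by

$$\varphi_j(u_j)=u_1q,\qquad\varphi_j(d_j)=d_1q,\qquad\varphi_j(r_jn_j)=r_1n_1,$$

where $j$ is arbitrary.

An old law without test variables omits some stack $j$, and is preserved by $\varphi_j$. The laws (c1) for $x$ follow from (s1), (s2) and $T_{1j}\varepsilon_j=0$. The new counter commutes with $\hat g=\varphi_j(g)$, because stack $j$ commutes with $g$. Law (c2) from an old counter to $x$ is the $\varphi_j$-image of that law from the old counter to stack $j$.

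For (c2) from $x$ to $y$, choose distinct stacks $j,k$, both different from $y$. The element $L=(d_ju_y)^*r_jn_j(d_yu_j)^*$ commutes with stack $k$, and $r_jn_j+d_jLu_j\le L$ by Lemma 3.3(i). Part (ii) gives $T_{jj}=T_{jk}T_{kj}\le L$. Now apply $\varphi_j$.

Interpret a test variable $p$ by $q\hat p$, where $\hat p=\delta(d_1^*r_1p)$. By (3) we have $\hat p'u_1\hat p=0=\hat p'd_1\hat p$. Lemmas 3.1 and 2.1 then show that $\hat p$ commutes with $u_1$, $d_1$, $r_1n_1$, $q$ and the old counters. So all laws hold in $qAq$.

Finally, consider the inverse pair $(n_1,r_1)$. We have $g\sim\hat g$ by Lemma 3.4, and $p\sim\hat p$ by the criterion of Lemma 3.1. Since $n_1q=n_1$, the value $\hat e$ of $e$ in $qAq$ satisfies $en_1=n_1\hat e$, and likewise for $f$. By assumption, $r_1n_1\hat e\le r_1n_1\hat f$. Multiplying by $n_1$ on the left and $r_1$ on the right gives $e\le f$. □

### 3.4 An Algebra with Local Variables

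An element is *$x$-free* if it commutes with $u_x,d_x,z_x$. The $x$-free elements form a subalgebra. For a finite set or tuple $Y$ of counters, $z_Y$ is the product of their zero checks.

PROPOSITION 3.6. *Let $V$ be a countably infinite set of counters. The class contains a countable algebra $K$ that satisfies $\mathsf{St}_V$ and has the following properties.*

(i) *Every element is $x$-free for all but finitely many $x$.*

(ii) *(Cancellation) If $a,b$ are $x$-free and $z_xa\le z_xb$, then $a\le b$.*

(iii) *For all $a$ and $x$ there is a unique $x$-free element $\nu x.a$ with $z_x(\nu x.a)=z_xaz_x$. It commutes with every $x$-free element that commutes with $a$.*

(iv) *Every inequality between counter-free terms that holds in $K$ is derivable from $\mathsf{St}$.*

PROOF. Take another countably infinite set $W$ of counters, and let $A$ be the algebra presented by $\mathsf{St}_{V\cup W}$. For finite $Y\subseteq W$, let $A_Y$ consist of the elements that commute with $z_Y$ and are free of $W\setminus Y$. These subalgebras increase with $Y$. On their union, identify $a$ and $b$ if $z_Ya=z_Yb$ for all sufficiently large $Y$. By Lemma 3.2 this is a congruence, and the quotient $K$ satisfies the Horn axioms of the class. Property (i) is clear. Property (iv) follows from Proposition 3.5, since a derivation mentions only finitely many counters.

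For $x\in V$ and $w\in W$ put

$$s=z_w(d_xu_w)^*z_x,\qquad t=z_x(d_wu_x)^*z_w.$$

By (c2) and Lemma 3.3(ii), $st=z_w$ and $ts=z_x$. So $(s,t)$ is an inverse pair. Unfolding the stars gives $u_x\sim u_w$, $d_x\sim d_w$ and $z_x\sim z_w$, with $z_xs=z_xz_w=sz_w$.

For (ii), multiply representatives by a large $z_Y$, so that the assumptions hold in $A$, and take $w\notin Y$. Then

$$z_wa=sat=sz_xat\le sz_xbt=z_wb.$$

For (iii), represent $a$ by a term whose counters from $W$ lie in $Y$, and take $w\notin Y$. Let $b$ result from this term by replacing $x$ with $w$. Lemma 3.1 gives $as=sb$, and hence $z_wz_xaz_x=z_xz_wbz_w$. So $z_Yz_wbz_wz_Y$ represents $\nu x.a$. Uniqueness and the commutation claim follow from (ii). □

## 4. EQUALITY AND QUANTIFIERS

We now work in $K$ and use only its regular operations and $\nu$. A counter is *fresh* if all elements under discussion are free of it. Our aim is to recover each program from a predicate that describes its graph.

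### 4.1 Induction

LEMMA 4.1. *For all $a,b,c$ there is a least $X=\mu(a,c,b)$ with $c+aXb\le X$, and it satisfies $X=c+aXb$. If $a_1$ commutes with $a$ and $b_1$ commutes with $b$, then $a_1\mu(a,c,b)b_1=\mu(a,a_1cb_1,b)$. Moreover, $\mu(d_x,z_x,u_x)=1$.*

PROOF. Let $w$ be fresh. By Lemma 3.3 with $n=r=z_w$ and by cancellation,

$$\nu w.\big((au_w)^*c(d_wb)^*\big)$$

is the least $w$-free solution. The elements obtained from two fresh counters are free of both, and hence equal. Since every solution is free of some fresh counter, this is the least solution, and therefore a fixed point. The remaining claims follow from the displayed formula, (c1) and (c2). □

LEMMA 4.2. *For a finite nonempty set $Y$ of counters, put $U=\prod_{y\in Y}u_y$, $D=\prod_{y\in Y}d_y$ and $Z=\sum_{y\in Y}z_y$.*

(i) *$\mu(D,Z,U)=1$, and hence $1\le D^*ZU^*$.*

(ii) *If $Ua=aU$ and $Za=0$, or if $aD=Da$ and $aZ=0$, then $a=0$.*

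PROOF. (i) Let $X=\mu(D,Z,U)$. Since $Z+DU=1$, we have $X\le1$. Fix $x\in Y$. Splitting according to whether another counter in $Y$ is zero gives $d_xz_xu_x\le Z+Dz_xU$. Therefore $d_xZu_x\le Z+DZU\le X$, and

$$d_xXu_x=\mu(D,d_xZu_x,U)\le X.$$

As $z_x\le X$, we get $1=\mu(d_x,z_x,u_x)\le X$.

(ii) In the first case, $a\le D^*ZU^*a=D^*ZaU^*=0$. The second is dual. □

### 4.2 Equality

Define random assignment and quantification by

$$\top_x=d_x^*z_xu_x^*,\qquad \exists x.a=\nu x.(u_x^*ad_x^*).$$

By Lemma 4.2 and (2), $1\le\top_x\le d_x^*+u_x^*$. The definitions and cancellation show that quantifiers are additive, commute with each other, and satisfy

$$\exists x.1=1,\qquad\exists x.(bac)=b(\exists x.a)c\quad\text{for $x$-free }b,c,\tag{4}$$

$$\exists x.(a\top_xb)=(\exists x.a)(\exists x.b),\qquad\top_xa\top_x=(\exists x.a)\top_x.\tag{5}$$

The first equation uses (2). For $x\ne y$ put

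$$E_{xy}=\mu(d_xd_y,\,z_xz_y,\,u_xu_y),$$

and put $E_{xx}=1$. Clearly $E_{xy}=E_{yx}$ is free of all other counters.

LEMMA 4.3. *Let $x,y,w$ be distinct.*

(i) *$E_{xy}$ is a complemented subidentity, and $z_xE_{xy}=z_xz_y$.*

(ii) *$E_{xy}E_{yw}\le E_{xw}$.*

(iii) *$\exists x.E_{xy}=1$.*

(iv) *$E_{xy}\top_xE_{xy}=E_{xy}$.*

PROOF. Write $E=E_{xy}$, and take $U,D,Z$ for $Y=\{x,y\}$.

(i) Put $N=\mu(D,z_xz_y'+z_x'z_y,U)$. Each of $E,N$ is a subidentity that satisfies an equation $X=c+DXU$ with $c\le Z$. Since $UD=1$ and $UZ=0=ZD$, such an $X$ commutes with $U$ and $D$, and $zX=zc=Xz$ for $z\in\{z_x,z_y\}$. Hence $ZEN=0=ZNE$, and Lemma 4.2(ii) gives $EN=NE=0$. Moreover, $Z+D(E+N)U=E+N$, so $E+N=1$ by Lemma 4.2(i).

(ii) The element $E_{xy}E_{yw}E_{xw}'$ commutes with $u_xu_yu_w$ and is annihilated by each of $z_x,z_y,z_w$. By Lemma 4.2(ii) it is $0$.

(iii) Let $X=\exists x.E$, so that $X\le1$. Cancellation gives $z_y\le X$, and

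$$d_yXu_y=\exists x.(u_xDEUd_x)\le\exists x.(u_xEd_x)\le X.$$

Hence $1=\mu(d_y,z_y,u_y)\le X$.

(iv) The element $a=Eu_xu_x^*E$ commutes with $U$, and $Za=z_xu_xu_x^*z_xz_y=0$. So $a=0$. Dually, $Ed_xd_x^*E=0$. Now use $1\le\top_x\le d_x^*+u_x^*$. □

### 4.3 Predicate Calculus

For a subidentity $p$ and $y\ne x$, define $p[y/x]=\exists x.(E_{xy}p)$.

LEMMA 4.4. *The element $p[y/x]$ is the unique $x$-free subidentity $q$ with $E_{xy}q=E_{xy}p$. The element $\exists x.p$ is the least $x$-free element above $p$.*

PROOF. Write $E=E_{xy}$. By Lemma 4.3(iv) and (5),

$$Ep=E\top_xEpE\top_xE=E\,p[y/x]\,\top_xE=E\,p[y/x].$$

If $q$ is $x$-free, then $q=\exists x.(Eq)$, which proves uniqueness.

Now take $y$ fresh. We have $Ep\le p[y/x]\le\exists x.p$, and applying $\exists y$ gives $p\le\exists x.p$. Leastness follows from (4). □

By uniqueness, substitution preserves $0$, $1$, sums and products, and therefore complements. It fixes $x$-free subidentities, sends $z_x$ to $z_y$ and $E_{xw}$ to $E_{yw}$, and commutes with quantification over other counters. If $p$ is $y$-free, then $p[y/x][x/y]=p$.

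A *predicate* is an idempotent subidentity that commutes with all subidentities. Predicates form a distributive lattice under sum and product. They include all complemented subidentities.

For disjoint tuples $\bar x,\bar y$ of distinct counters, $E_{\bar x\bar y}$ and $\top_{\bar x}$ denote componentwise products, and $\exists\bar x$ denotes iterated quantification. The preceding laws extend to tuples.

LEMMA 4.5. (i) *If a subidentity commutes with all $\bar x$-free subidentities, then it commutes with all subidentities.*

(ii) *Predicates are closed under quantification and substitution.*

PROOF. (i) Every subidentity $r$ equals $\exists\bar y.(E_{\bar x\bar y}\,r[\bar y/\bar x])$ for fresh $\bar y$. The given subidentity commutes with both factors, so it commutes with $r$ by (4).

(ii) Let $p$ be a predicate. By (4), $\exists x.p$ commutes with the $x$-free subidentities, so (i) applies. From $p=pp\le(\exists x.p)^2$ we get $\exists x.p\le(\exists x.p)^2$. □

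### 4.4 Graphs of Programs

Fix a tuple $\bar x$. Since $1\le\top_{\bar x}=\top_{\bar x}\top_{\bar x}$, the elements below $\top_{\bar x}$ form a subalgebra. The *graph* of such an element $a$, in fresh tuples $\bar y,\bar v$, is

$$a\langle\bar y,\bar v\rangle=\exists\bar x.(E_{\bar x\bar y}\,a\,E_{\bar x\bar v}).$$

By (5), the graph of $\top_{\bar x}$ is $1$, so all graphs are $\bar x$-free subidentities. Graph formation is additive. By Lemmas 4.3(ii) and 4.4, a change of $\bar y,\bar v$ amounts to substitution, and a subidentity $p$ has graph $p[\bar y/\bar x]E_{\bar y\bar v}$.

LEMMA 4.6. *For $a,b\le\top_{\bar x}$,*

$$a=\exists\bar y\bar v.\big(E_{\bar x\bar y}\,a\langle\bar y,\bar v\rangle\top_{\bar x}E_{\bar x\bar v}\big),\tag{6}$$

$$(ab)\langle\bar y,\bar w\rangle=\exists\bar v.\big(a\langle\bar y,\bar v\rangle\, b\langle\bar v,\bar w\rangle\big).\tag{7}$$

*In particular, graphs reflect the order. Every $\bar x$-free subidentity $r$ has the form $a\langle\bar y,\bar v\rangle$.*

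PROOF. Lemma 4.3(iv) and (5) give

$$E_{\bar x\bar y}aE_{\bar x\bar v}=E_{\bar x\bar y}\,a\langle\bar y,\bar v\rangle\top_{\bar x}E_{\bar x\bar v},$$

$$a\langle\bar y,\bar v\rangle\, b\langle\bar v,\bar w\rangle=\exists\bar x.(E_{\bar x\bar y}aE_{\bar x\bar v}bE_{\bar x\bar w}).$$

Quantifying and using Lemma 4.3(iii) yields (6) and (7).

Given $r$, define $a$ by the right-hand side of (6), with $r$ in place of the graph. Then $a\le\top_{\bar x}$. By (4) and (5), its graph in fresh tuples $\bar y_1,\bar v_1$ is $\exists\bar y\bar v.(rE_{\bar y\bar y_1}E_{\bar v\bar v_1})$. Substituting $\bar y,\bar v$ back gives $r$. □

Call $a\le\top_{\bar x}$ *relational on $\bar x$* if its graph is a predicate. By (6), a relational element commutes with every $\bar x$-free subidentity.

PROPOSITION 4.7. *The relational elements on $\bar x$ contain all predicates and are closed under sum, product and star. The elements $u_x$ and $d_x$ are relational on $x$.*

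PROOF. Only star and the last claim remain to be shown. Let $a$ be relational and put $g=a^*\langle\bar y,\bar v\rangle$. A subidentity that is free of $\bar x,\bar y,\bar v$ commutes with $a$, hence with $a^*$, and hence with $g$. By Lemma 4.5(i), $g$ commutes with all subidentities.

Let $b$ have graph $g^2$. Then $1\le b$, since $E_{\bar y\bar v}\le g$. Moreover, by (7),

$$a\langle\bar y,\bar w\rangle\,\big(a^*\langle\bar w,\bar v\rangle\big)^2=\big(a\langle\bar y,\bar w\rangle\,a^*\langle\bar w,\bar v\rangle\big)^2\le g^2.$$

Thus $ab\le b$. Star induction gives $a^*\le b$, that is, $g\le g^2$.

Finally, $p_y=u_xE_{xy}d_x$ is complemented, with $u_xE_{xy}=p_yu_x$ and $E_{xy}d_x=d_xp_y$. Since $u_xd_x^*z_x=d_x^*z_x$ and $z_xu_x^*d_x=z_xu_x^*$, the graphs of $u_x$ and $d_x$ are the predicates $\exists x.(E_{xy}p_v)$ and $\exists x.(p_yE_{xv})$. □

## 5. RECONSTRUCTING ARITHMETIC

In this section, we use the predicates of $K$ to build models of arithmetic. We treat two cases together. In the *plain* case put $p^\circ=p$. In the *modal* case, which is available when $K$ has domain, put $p^\circ=\delta(p)$.

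In both cases, $p\mapsto p^\circ$ is a closure operator and a lattice homomorphism on predicates, by Lemma 2.1. It preserves $x$-freeness, and it commutes with substitution by Lemma 4.4.

### 5.1 Generic Models

Reserve an infinite and coinfinite set $C\subseteq V$ of *constants*. From now on, $\bar x,\bar y,\bar v,\bar w$ lie outside $C$. A *predicate in $\bar y$* is one that is free of all counters outside $C\cup\bar y$. If $\bar y$ is empty, it is a *sentence*.

Let $\mathcal F$ be a prime filter of sentences such that $p\in\mathcal F$ iff $p^\circ\in\mathcal F$. Let $M$ be the quotient of $C$ by the equivalence $E_{cd}\in\mathcal F$. A predicate $p$ in $\bar y$ defines the relation

$$|p|=\{\bar c: p[\bar c/\bar y]\in\mathcal F\}$$

on $M$. This is well defined by Lemma 4.3(ii). Let $\mathcal R$ be the family of all these relations. Call $M$ *generic* if

$$|p|\subseteq|q|\ \Rightarrow\ \chi p\le q^\circ+\psi\ \text{ for some sentences }\chi\in\mathcal F,\ \psi=\psi^\circ\notin\mathcal F.\tag{8}$$

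LEMMA 5.1. *Let $p_0,q_0$ be predicates in $\bar y$. If $|p_0|\subseteq|q_0|$ in every generic model, then $p_0\le q_0^\circ$.*

PROOF. Suppose $p_0\not\le q_0^\circ$. Substituting distinct fresh constants in $p_0$ and $q_0^\circ$ gives sentences $\chi_0\not\le\psi_0$. Enumerate all pairs $p,q$ of predicates in a common tuple $\bar v$. At stage $n$, choose distinct fresh constants $\bar c$ for the $n$th pair. If

$$\chi_n\,p[\bar c/\bar v]\not\le\psi_n+q^\circ[\bar c/\bar v],$$

take the two sides as $\chi_{n+1}$ and $\psi_{n+1}$. Otherwise change nothing. In that case, substituting back gives $\chi_np\le\psi_n+q^\circ$.

Let $\mathcal F$ consist of the sentences $r$ with $\chi_n\le\psi_n+r^\circ$ for some $n$. This is a filter that contains every $\chi_n$ and no $\psi_n$. The stage for the pair $1,r$ shows that a sentence $r\notin\mathcal F$ lies below some $\psi_n$. So $\mathcal F$ is prime. Each stage provides either a tuple in $|p|\setminus|q|$ or the conclusion of (8). Thus $M$ is generic, and $|p_0|\not\subseteq|q_0|$. □

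For a relational element $a$ that is free of all counters outside $C\cup\bar x$, write $|a|$ for the binary relation on tuples defined by its graph. As usual, we identify subidentity relations with sets.

LEMMA 5.2. *Let $M$ be generic.*

(i) *$\mathcal R$ contains equality, inequality and all singletons, and is closed under definitions by $\wedge$, $\vee$ and $\exists$. The map $a\mapsto|a|$ is a semiring homomorphism.*

(ii) *If $P\in\mathcal R$ is closed under $|a|$-successors, then it is closed under $|a^*|$-successors.*

PROOF. (i) Primeness and the substitution laws give the propositional operations and changes of variables. For quantification, first substitute constants for the other variables. We have $p[c/y]\le\exists y.p$ for every $c$. Conversely, if $|p|$ is empty, then (8) gives $\chi p\le\psi$. Hence $\chi(\exists y.p)\le\psi$ and $\exists y.p\notin\mathcal F$. The homomorphism claim follows from (7).

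(ii) Write $P=|p|$ with $p=p^\circ$. By (8),

$$\chi\,p(\bar y)\,a\langle\bar y,\bar v\rangle\le p(\bar v)+\psi.$$

So $r=\chi p+\psi$ satisfies $|r|=P$ and $r(\bar y)\,a\langle\bar y,\bar v\rangle\le r(\bar v)$. Choose $b$ with $b\langle\bar w,\bar y\rangle=r(\bar y)$. Then $ba\le b$ by (7), and star induction gives $ba^*\le b$. Applying (i) proves the claim. □

By Lemma 4.6, every $R\in\mathcal R$ of even arity has the form $|a|$. Put $R^*=|a^*|$. This relation belongs to $\mathcal R$ and satisfies both unfolding equations. By Lemma 5.2(ii), it depends only on $R$.

### 5.2 Numbers

PROPOSITION 5.3. *Every generic $M$ carries a model of $\mathrm I\Sigma_1$ with induction for all sets in $\mathcal R$. Every $\Sigma_1$-definable relation $R$ belongs to $\mathcal R$, and, for even arity, $R^*$ is its star in the sense of Section 2.3.*

PROOF. By (c1) and Lemma 5.2(i), $|u_x|$ is a total injective function with converse $|d_x|$, and $|z_x|$ is the complement of its range. Write this function as $n\mapsto n+1$. The relation $|\top_x|$ is universal and $z_x\top_xz_x=z_x$. So $|z_x|$ has exactly one element, which we call $0$. Since $\top_x=d_x^*z_xu_x^*$, Lemma 5.2(ii) yields two principles for sets in $\mathcal R$:

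- *Induction.* A set that contains $0$ and is closed under successor is $M$.
- *Descent.* A set that omits $0$ and is closed under predecessor is empty.

Total functions with graphs in $\mathcal R$ are closed under composition. They are also closed under primitive recursion. Given such functions $g,h$, let $R$ send $(\bar m,n,k)$ to $(\bar m,n+1,h(\bar m,n,k))$, and put

$$F(\bar m,n,k)\ \Leftrightarrow\ (\bar m,0,g(\bar m))\,R^*\,(\bar m,n,k).$$

The unfolding $R^*=1\cup R^*R$ gives the recursion equations. Induction shows that $F$ is total. Descent, applied to the set of those $n$ at which $F$ has two different values, shows that it is functional.

We thus obtain addition and multiplication, with induction for all existential formulas. The usual inductions make $M$ a discretely ordered semiring, where $m\le n$ means $\exists k\,(k+m=n)$. Both $\le$ and its complement belong to $\mathcal R$.

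Next, let $P\in\mathcal R$, and let $R$ relate $(\bar m,i)$ to $(\bar m,i+1)$ whenever $P(\bar m,i)$ holds. Then

$$\forall i<n\ P(\bar m,i)\ \Leftrightarrow\ (\bar m,0)\,R^*\,(\bar m,n).$$

From left to right, use induction on $i$ for the property "$i>n$ or $(\bar m,0)R^*(\bar m,i)$". Conversely, if $P(\bar m,j)$ fails for some $j<n$, then $\{(\bar m,i):i\le j\}$ is closed under $R$, and hence under $R^*$.

So $\mathcal R$ is closed under bounded universal quantification and contains all $\Sigma_1$-definable relations. Therefore $M\models\mathrm I\Sigma_1$.

Finally, let $R$ be $\Sigma_1$-definable, and let $R^\dagger\in\mathcal R$ be reachability along coded sequences. Lemma 5.2(ii) gives $R^*\subseteq R^\dagger$. Induction along a coded sequence gives $R^\dagger\subseteq R^*$. □

COROLLARY 5.4. *For each parameter-free $\Sigma_1$ formula $\varphi(\bar y,\bar v)$ there is a relational element $[\varphi]$ on $\bar x$ that denotes $\varphi$ in all generic models, plain or modal. It is free of all counters outside $\bar x$ and commutes with all stack and action letters. An inequality between regular expressions in such elements holds in $K$ whenever its arithmetical reading is provable in $\mathrm I\Sigma_1$.*

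PROOF. The predicate constructed for $\varphi$ in the preceding proof does not depend on the model. Insert it in (6). The result is built from counter letters by regular operations and $\nu$, so Proposition 3.6(iii) gives the commutation claims. The last claim follows from Proposition 5.3, the plain case of Lemma 5.1, and Lemma 4.6. □

By the same argument, $z_{x_i}$ equals the element $[\varphi]$ that checks whether the $i$th component is $0$.

### 5.3 Domain and Divergence

PROPOSITION 5.5. *A modal generic model, with the sets in $\mathcal R$, satisfies $\mathsf{ACA}_0$. If $K$ has divergence, it satisfies $\Pi^1_1\text{-}\mathsf{CA}_0$. In either case, $a\mapsto|a|$ preserves all operations of the class, interpreted as in Section 2.3.*

PROOF. The complement of $|p|$ is $|\delta(p)'|$. So $\mathcal R$ is closed under all first-order definitions, and $\mathsf{ACA}_0$ holds. The comparison of the two stars now applies to every $R\in\mathcal R$.

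Let $a$ be relational and put $g=\exists\bar v.a\langle\bar y,\bar v\rangle$. If the test $p$ is free of $\bar y,\bar v$, then $pa$ has graph $p[\bar y/\bar x]\,a\langle\bar y,\bar v\rangle$. Hence $pa=0$ iff $p[\bar y/\bar x]g=0$. Substitution is a Boolean isomorphism from these tests onto the tests that are free of $\bar x,\bar v$. By (3), therefore, $\delta(a)[\bar y/\bar x]=\delta(g)$. Since $|\delta(g)|=|g|$, domain is preserved. Codomain is dual.

Suppose that $K$ has divergence. Every element of $|\nabla a|$ has an $|a|$-successor in $|\nabla a|$. Let $p$ be any test in $\bar x$ for which $|p|$ has this property. By (8), $\chi^\circ p\le\delta(ap)+\psi$. The test $\theta=\chi^\circ\psi'$ belongs to $\mathcal F$. It is $\bar x$-free and so commutes with $a$. Thus $\theta p\le\delta(a\theta p)$, which gives $\theta p\le\nabla a$ and $|p|\subseteq|\nabla a|$.

So $|\nabla a|$ is the greatest set in which every element has a successor. In $\mathsf{ACA}_0$, such a set consists exactly of the starting points of infinite paths. Apply this to the child relation of a sequence of trees. It shows that the set of indices of those trees that have a path exists. Over $\mathsf{ACA}_0$, this is equivalent to $\Pi^1_1$-comprehension [Simpson 2009, Lemma VI.1.1]. □

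## 6. COMPLETENESS

It remains to move the contents of the stacks into counters. Fix $\bar x=(x_1,x_2,x_3)$. For a stack letter $g$, let $g^\sharp$ be the element of Corollary 5.4 that performs $g$ on the codes held in $\bar x$.

LEMMA 6.1. *There is an inverse pair $(s,t)$ in $K$, free of all counters outside $\bar x$, such that $st=z_{\bar x}$ and $g\sim g^\sharp$ for every stack letter $g$.*

PROOF. First fix one stack and omit its index. Then $\varepsilon^\sharp=z$ is the zero check of the corresponding counter. Let $\mathsf{put}_\beta$ add the bit $\beta$ at the *bottom* of the coded stack, and let $\mathsf{get}_\beta$ be its converse, both given by Corollary 5.4. By that corollary, the elements $g^\sharp$ satisfy (s1) and (s2), and

$$z\,\mathsf{put}_\beta=z\,\mathsf{push}^\sharp_\beta,\qquad \mathsf{put}_\beta\mathsf{push}^\sharp_\gamma=\mathsf{push}^\sharp_\gamma\mathsf{put}_\beta,\qquad\mathsf{get}_\beta\mathsf{put}_\beta\le1.$$

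The converse laws for $\mathsf{get}$ and $\mathsf{pop}^\sharp$ hold too. Put

$$m=\sum_\beta\mathsf{pop}_\beta\mathsf{put}_\beta,\qquad\bar m=\sum_\beta\mathsf{get}_\beta\mathsf{push}_\beta,\qquad s=zm^*\varepsilon,\qquad t=\varepsilon\bar m^*z.$$

Unfolding the star gives $\varepsilon s=\varepsilon z$ and

$$\mathsf{push}_\beta s=z\,\mathsf{put}_\beta m^*\varepsilon=z\,\mathsf{push}^\sharp_\beta m^*\varepsilon=s\,\mathsf{push}^\sharp_\beta.$$

By (s2), therefore,

$$s=\varepsilon z+\sum_\beta\mathsf{pop}_\beta\,s\,\mathsf{push}^\sharp_\beta.$$

Multiplying on the right gives $s\,\mathsf{pop}^\sharp_\beta=\mathsf{pop}_\beta s$ and $sz=\varepsilon s$. So $gs=sg^\sharp$ for all letters of this stack. Dually, $tg=g^\sharp t$ and $zt=z\varepsilon$.

It follows that $st$ commutes with all stack letters and that $\varepsilon st=\varepsilon z$. Multiply (s3) by $st$ and move this factor next to $\varepsilon$. This gives $st=z$. Since $\bar mm\le1$, law (2) gives $ts\le\varepsilon(\bar m^*+m^*)\varepsilon=\varepsilon$. Hence $(s,t)$ is an inverse pair.

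The elements used for different stacks commute, again by Corollary 5.4. The products of the three elements $s$ and of the three elements $t$ are therefore as required. □

PROOF OF THEOREM 2.2. For a test variable $p$, put $p^\sharp=\delta(tp)$. Extend $\sharp$ homomorphically to stack terms. Each $e^\sharp$ is relational on $\bar x$ by Proposition 4.7, and is free of all other counters. Moreover, $e\sim e^\sharp$ by Lemmas 3.1 and 6.1.

Suppose that the respective arithmetical theory proves $e\subseteq f$. Use plain generic models for KA and modal ones otherwise. By Propositions 5.3 and 5.5, each of them satisfies the theory. In it, $|e^\sharp|$ and $|f^\sharp|$ are the values of $e$ and $f$ when each variable $p$ denotes $|p^\sharp|$. Lemma 5.1 gives

$$e^\sharp\langle\bar y,\bar v\rangle\le f^\sharp\langle\bar y,\bar v\rangle^\circ.$$

The operation $\circ$ is the identity in the plain case and in full algebras. If $f$ is a test term, then the graph of $f^\sharp$ is complemented, and so is again fixed by $\circ$. In all cases, Lemma 4.6 yields $e^\sharp\le f^\sharp$. Consequently,

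$$z_{\bar x}e=est=se^\sharp t\le sf^\sharp t=z_{\bar x}f.$$

By cancellation, $e\le f$ holds in $K$. By Proposition 3.6(iv), it is derivable from $\mathsf{St}$. □

## 7. REASONING FROM HYPOTHESES

So far the stacks have been the data of our programs. We now use them as an auxiliary device for reasoning about other actions.

### 7.1 Star-Free Hypotheses

Let $H$ be a finite set of star-free equations over a finite nonempty alphabet $\Gamma$. By distributivity, we may assume that each hypothesis has the form $w\le w_1+\dots+w_k$, with words $w,w_i$ and $k\ge0$.

For finite lists of words, write $l\to l'$ if $l'$ arises from $l$ by replacing one entry $\xi w\eta$ by the entries $\xi w_i\eta$, for such a hypothesis. For regular expressions $e,f$ over $\Gamma$, let $\mathrm{Val}_H(e,f)$ be the $\Pi_2$ sentence

> for every $w\in L(e)$ there is a list $l$ of words in $L(f)$ with $(w)\to^*l$.

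This says that $L(e)$ is contained in the $H$-closure of $L(f)$. It is true iff $H$ implies $e\le f$ in all $*$-continuous Kleene algebras [Doumane et al. 2019].

THEOREM 7.1. *The inequality $e\le f$ is derivable in* KA *from $H$ and the laws of three stacks that commute with $\Gamma$ iff $\mathrm I\Sigma_1\vdash\mathrm{Val}_H(e,f)$.*

PROOF. ($\Rightarrow$) Let $M\models\mathrm I\Sigma_1$. The $\Sigma_1$-definable sets of triples (state, word, state) form a Kleene algebra, in which composition concatenates the words. A letter of $\Gamma$ emits itself and keeps the state, and a stack letter emits nothing.

Let $\mathrm{cl}(R)$ contain $(s,w,s')$ if $(w)\to^*l$ for some $l$ such that $(s,v,s')\in R$ for all entries $v$ of $l$. By $\Sigma_1$ collection and concatenation of derivations, $\mathrm{cl}$ is a closure operator on this algebra. Both $R\,\mathrm{cl}(R')$ and $\mathrm{cl}(R)R'$ lie in $\mathrm{cl}(RR')$. Hence identifying sets with equal closures gives a Kleene algebra. It satisfies $H$ and the stack laws, and $e\le f$ in it says that $M\models\mathrm{Val}_H(e,f)$.

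($\Leftarrow$) Form $K$ with the action letters $\Gamma$ and the laws $H$. Use counters $x,y$ for words and a counter $\ell$ for lists, with bijective codings in which $0$ is empty. The operations on these counters below, and their arithmetical properties, are supplied by Corollary 5.4.

Let $P^x_\sigma$ prefix the letter $\sigma$ to $x$, let $A^x_\sigma$ append it, and let a bar denote the converse. Put

$$m=\sum_{\sigma\in\Gamma}\bar P^x_\sigma\sigma,\qquad\mathsf{run}_x=m^*z_x.$$

This program executes the word in $x$. We claim that

$$P^x_\sigma\mathsf{run}_x=\sigma\,\mathsf{run}_x,\qquad A^x_\sigma\mathsf{run}_x=\mathsf{run}_x\sigma.\tag{9}$$

The first equation follows by unfolding. For the second, $A^x_\sigma m=mA^x_\sigma+z_x\sigma$ and $z_x\sigma m=0$. Star induction in both directions gives $A^x_\sigma m^*=m^*A^x_\sigma+m^*z_x\sigma$. Multiply by $z_x$ and use $A^x_\sigma z_x=0$.

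Put $J=\mathsf{run}_x\mathsf{run}_y$ and

$$N=\Big(\sum_\sigma\big(A^x_\sigma\bar P^y_\sigma+\bar A^x_\sigma P^y_\sigma\big)\Big)^*.$$

Thus $N$ relates pairs of words with the same concatenation. By (9),

$$A^x_\sigma\bar P^y_\sigma J=\mathsf{run}_x\bar P^y_\sigma\sigma\,\mathsf{run}_y\le J,\qquad \bar A^x_\sigma P^y_\sigma J=\bar A^x_\sigma A^x_\sigma J\le J.$$

Hence $NJ=J$. Also $A^x_wJ=\mathsf{run}_x\,w\,\mathsf{run}_y$ for every word $w$. So a hypothesis $h$ of the form $w\le\sum_iw_i$ gives $A^x_wJ\le\sum_iA^x_{w_i}J$.

We need three further relations on $(x,y,\ell)$:

- $\mathsf{pick}$ leads to any $(v,0,0)$ such that $v$ is an entry of $\ell$;
- $\mathsf{back}$ replaces $\ell$ by any $l$ with $l\to\ell$;
- $c_h$ leads to any $(\xi,\eta,0)$ such that all the $\xi w_i\eta$ are entries of $\ell$.

The theory $\mathrm I\Sigma_1$ proves

$$\mathsf{back}\,\mathsf{pick}\le\mathsf{pick}+\sum_hc_hA^x_wN,\qquad c_hA^x_{w_i}\le\mathsf{pick}\,N,$$

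where $w,w_i$ are the words of $h$. Multiplying by $J$ gives $\mathsf{back}\,\mathsf{pick}\,J\le\mathsf{pick}\,J$. Hence $\mathsf{back}^*\mathsf{pick}\,J\le\mathsf{pick}\,J$.

Let $e^\flat$ arise from $e$ by replacing each $\sigma$ with $A^x_\sigma$, and put $z=z_xz_yz_\ell$. By (9) and (1), $ze^\flat J=ze$, and likewise for $f$. Let $B$ lead from $(0,0,0)$ to any $(0,0,l)$ such that all entries of $l$ lie in $L(f)$. By assumption, $\mathrm I\Sigma_1$ proves $ze^\flat\le B\,\mathsf{back}^*\mathsf{pick}$. It also proves $B\,\mathsf{pick}\le zf^\flat$. Therefore

$$ze=ze^\flat J\le B\,\mathsf{back}^*\mathsf{pick}\,J\le B\,\mathsf{pick}\,J\le zf^\flat J=zf.$$

Cancellation and Proposition 3.6(iv) complete the proof. □

The stacks do not occur in $H$, $e$ or $f$. They play the role of auxiliary variables, and the same stack laws serve for every $H$.

### 7.2 Arbitrary Hypotheses

With domain, the hypotheses may be arbitrary stack equations.

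COROLLARY 7.2. *A Horn formula over stack terms is derivable from $\mathsf{St}$ in full* KAD *iff its translation is provable in $\mathsf{ACA}_0$.*

PROOF. Soundness is as before. Suppose that $\mathsf{ACA}_0$ derives $e\subseteq f$ from the hypotheses $e_i\subseteq f_i$. Choose test terms $p_i,q_i$ that provably denote the two components of the least pair in $e_i\setminus f_i$, and are empty if there is no such pair. Then $\mathsf{ACA}_0$ proves

$$p_if_iq_i=0,\qquad e\le f+\sum_i\top p_ie_iq_i\top.$$

These are derivable by Theorem 2.2. Together with $e_i\le f_i$, they give $e\le f$. □

An arbitrary relation can be written as $\bar\pi_1p\,\pi_2$, where $p$ is a test variable, $\pi_1,\pi_2$ are the projections of a pairing function on states, and $\bar\pi_1$ is the converse of $\pi_1$. With this coding, the corollary covers every Horn law in the language of KAD that $\mathsf{ACA}_0$ proves for relations.

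## 8. THE STRENGTH OF NOETHERICITY

We now determine the reach of algebraic termination proofs. Say that a KA-term $e$ *computes* $g:\mathbb N\to\mathbb N$ if, in the standard model, it denotes the map $(n_1,n_2,n_3)\mapsto(g(n_1),0,0)$.

COROLLARY 8.1. *Assume the stack laws.*

(i) *A function is computed by a term $e$ for which* KA *derives $1\le e\top$ iff it is primitive recursive.*

(ii) *A function is computed by a term $e$ for which* KAD *derives $\delta(e)=1$ iff it is provably recursive in* PA.

PROOF. Both formulas translate into totality of $e$. Apply Theorem 2.2, Parsons' theorem and the conservativity of $\mathsf{ACA}_0$ over PA. □

Ackermann's function separates the two classes.

Following [Desharnais et al. 2003], $a$ is *Noetherian* if $p\le\delta(ap)$ implies $p=0$ for all tests $p$.

THEOREM 8.2. *Let $a$ be a domain-free stack term. Then $a$ is Noetherian in every* KAD *that satisfies $\mathsf{St}$ iff $\mathsf{ACA}_0$ proves that there is no infinite $a$-path. The supremum of the ordinal heights of these relations is $\varepsilon_0$. For* DKA*, the same equivalence holds with $\Pi^1_1\text{-}\mathsf{CA}_0$.*

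PROOF. From left to right, use the models of Section 2.3. Conversely, if the theory excludes infinite paths, it proves that every nonempty set has an element without an $a$-successor in that set. This is the inequality

$$p\le\delta\big(\top p\,\delta(ap)'\big).$$

It is derivable by Theorem 2.2, without fullness. If $p\le\delta(ap)$, its right-hand side is $0$.

The claim about heights is the ordinal analysis of PA and $\mathsf{ACA}_0$ [Gentzen 1943]: a $\Sigma_1$ relation that is provably well-founded has height below $\varepsilon_0$, and every ordinal below $\varepsilon_0$ occurs as such a height. □

EXAMPLE 8.3. *Let $a$ perform one step of a Goodstein sequence that has not yet reached zero. Termination of these sequences is unprovable in* PA *[Kirby and Paris 1982]. It follows from the well-foundedness of $\varepsilon_0$, which $\Pi^1_1\text{-}\mathsf{CA}_0$ proves. So Noethericity of $a$ is derivable in* DKA *but not in* KAD*, although the statement does not mention divergence.* □

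## 9. THE STRENGTH OF HOARE LOGIC

A Hoare triple $\{p\}\,a\,\{q\}$ is the equation $paq'=0$. It can already be stated in Kleene algebra with tests (KAT). KAD is known to be more expressive than KAT [Struth 2016]. We show that it also *proves* more domain-free triples, and that finitely many further laws cannot close the gap.

THEOREM 9.1. *Let $\Phi$ be a finite set of universal sentences in the language of* KAT *that are valid in* KAD*. There is a* KA*-term $e$ such that $\mathsf{St}\Rightarrow e=0$ is valid in* KAD *but does not follow from $\Phi$ and the axioms of* KAT*. Hence the domain-free Horn theory of* KAD *is not finitely axiomatizable.*

PROOF. Extend the language of PA by relation symbols for the variables of $\Phi$, and allow them in induction. The definable relations of every model of this theory form a KAD. So the theory proves the translations of the sentences in $\Phi$. These finitely many proofs use finitely many induction axioms.

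If the relation symbols are replaced by $\Sigma_1$ formulas with parameters, these axioms have bounded quantifier complexity. Hence there is an $n\ge1$ such that $\mathsf{REL}(M)$, with the $\Delta_1$-definable sets as tests, satisfies $\Phi$ whenever $M\models\mathrm I\Sigma_n$.

Let $e$ search for a proof of a contradiction in $\mathrm I\Sigma_n$ and halt if it finds one. PA proves the consistency of $\mathrm I\Sigma_n$ [Hájek and Pudlák 1993]. By Theorem 2.2, KAD derives $e=0$ from $\mathsf{St}$. By Gödel's second incompleteness theorem, some $M\models\mathrm I\Sigma_n$ contains such a proof. Then $\mathsf{REL}(M)$ satisfies KAT, $\Phi$ and $\mathsf{St}$, but not $e=0$. □

Likewise, the program that searches for a contradiction in PA is provably $0$ in DKA but not in KAD.

## 10. CONCLUSION AND FURTHER WORK

Over three stacks, Kleene algebra, KAD and divergence Kleene algebra correspond exactly to $\mathrm I\Sigma_1$, $\mathsf{ACA}_0$ and $\Pi^1_1\text{-}\mathsf{CA}_0$. This measures the cost of using first-order axioms: a correctness or termination proof for a stack program can be turned into a KAD calculation precisely when its conclusion is provable in $\mathsf{ACA}_0$. It also shows that domain adds deductive power that no finite set of domain-free laws supplies.

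Several questions remain. Our elimination of counters uses the third stack, and we do not know whether the same laws suffice for two. Theorem 7.1 does not cover hypotheses that contain stars. Finally, Example 2.3 leaves open an exact description of the equations that KAD derives between arbitrary programs without fullness.

## REFERENCES

AVIGAD, J. 2002. Saturated models of universal theories. *Ann. Pure Appl. Logic 118*.

BERGSTRA, J. A. AND TUCKER, J. V. 1983. Hoare's logic and Peano's arithmetic. *Theor. Comput. Sci. 22*.

BONCHI, F., DI GIORGIO, A., AND DI LAVORE, E. 2025. A diagrammatic basis for computer programming. arXiv:2512.07240.

COHEN, L. AND AVRON, A. 2019. The middle ground—ancestral logic. *Synthese 196*.

DESHARNAIS, J., MÖLLER, B., AND STRUTH, G. 2003. Kleene algebra with domain. arXiv:cs/0310054.

DESHARNAIS, J., MÖLLER, B., AND STRUTH, G. 2011. Algebraic notions of termination. *Log. Methods Comput. Sci. 7*.

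DOUMANE, A., KUPERBERG, D., POUS, D., AND PRADIC, C. 2019. Kleene algebra with hypotheses. In *FoSSaCS*.

GENTZEN, G. 1943. Beweisbarkeit und Unbeweisbarkeit von Anfangsfällen der transfiniten Induktion in der reinen Zahlentheorie. *Math. Ann. 119*.

GRATHWOHL, N. B. B., KOZEN, D., AND MAMOURAS, K. 2014. KAT + B! In *CSL-LICS*.

GREENBERG, M., BECKETT, R., AND CAMPBELL, E. 2022. Kleene algebra modulo theories. In *PLDI*.

HÁJEK, P. 1983. Arithmetical interpretations of dynamic logic. *J. Symb. Logic 48*.

HÁJEK, P. AND PUDLÁK, P. 1993. *Metamathematics of First-Order Arithmetic*. Springer.

HOPKINS, M. AND LEISS, H. 2023. Normal forms for elements of \*-continuous Kleene algebras representing the context-free languages. arXiv:2310.17295.

JACOBS, J. ET AL. 2025. StacKAT: Infinite state network verification. arXiv:2506.13383.

KIRBY, L. AND PARIS, J. 1982. Accessible independence results for Peano arithmetic. *Bull. London Math. Soc. 14*.

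KOZEN, D. 1994. A completeness theorem for Kleene algebras and the algebra of regular events. *Inf. Comput. 110*.

KOZEN, D. 2002. On the complexity of reasoning in Kleene algebra. *Inf. Comput. 179*.

PARÉ, R. AND ROMÁN, L. 1989. Monoidal categories with natural numbers object. *Studia Logica 48*.

PARSONS, C. 1970. On a number theoretic choice schema and its relation to induction. In *Intuitionism and Proof Theory*. North-Holland.

POUS, D., ROT, J., AND WAGEMAKER, J. 2024. On tools for completeness of Kleene algebra with hypotheses. *Log. Methods Comput. Sci. 20*.

SEDLÁR, I. 2023. Kleene algebra with dynamic tests: Completeness and complexity. arXiv:2311.06937.

SIMPSON, S. G. 2009. *Subsystems of Second Order Arithmetic*, 2nd ed. Cambridge University Press.

STRUTH, G. 2016. On the expressive power of Kleene algebra with domain. *Inf. Process. Lett. 116*.

TARSKI, A. AND GIVANT, S. 1987. *A Formalization of Set Theory without Variables*. American Mathematical Society.

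XU, H., ZHOU, C., KINCAID, Z., AND WALKER, D. 2026. Kleene algebra with transitive commutativity conditions. arXiv:2607.09635.
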